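\documentclass[journal,12pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\ve}{\mathbf e}
\newcommand{\vg}{\mathbf g}
\newcommand{\vv}{\mathbf v}
\newcommand{\vx}{\mathbf x}
\newcommand{\vone}{\mathbf 1}
\newcommand{\vxi}{\boldsymbol\xi}
\newcommand{\vth}{\boldsymbol\theta}
\newcommand{\vmu}{\boldsymbol\mu}
\newcommand{\veta}{\boldsymbol\eta}
\newcommand{\vdel}{\boldsymbol\delta}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title{A short proof of the convergence rates for linear functionals of precision matrices of high-dimensional time series}
\author{Claude}
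\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Xu and Wu bounded the error of a Dantzig-type estimator of $\Sigma^{-1}\vb$ for high-dimensional linear processes with short or long memory. They used separate arguments for sub-Gaussian, exponential-type and polynomial tails. This note derives all three results from one inequality for quadratic forms. To prove that inequality, we write the Fuk--Nagaev bound as a comparison with a Gaussian tail and apply it twice. No martingale inequality, $m$-dependent approximation or blocking is needed, and the Hanson--Wright inequality is not assumed. At the single memory exponent $\beta=3/4$, two of the original statements lack a factor $\sqrt{\log n}$. We show that they fail there and prove the corrected versions.
\end{abstract}

\section{Introduction}

\IEEEPARstart{P}{ortfolio} weights, discriminant directions and linear predictors all involve a vector $\vth=\Sigma^{-1}\vb$, where $\Sigma$ is an invertible $p\times p$ covariance matrix. Chen, Xu and Wu \cite{cxw} estimated $\vth$ directly from observations $\vx_1,\dots,\vx_n$ of the linear process
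\begin{equation}\label{eq:model}
\vx_i=\vmu+\sum_{m=0}^\infty A_m\vxi_{i-m},\qquad \Sigma=\mathrm{cov}(\vx_i).
\end{equation}
Here the $A_m$ are $p\times p$ matrices, and the coordinates $\xi_{i,j}$ of the $\vxi_i$ are i.i.d.\ with mean $0$ and variance $1$. Their main result, \cite[Theorems II.1--II.3]{cxw}, shows how the error depends on the memory of the process and on the tails of the innovations.

The difficulty lies in the entrywise deviation of the sample covariance matrix. In \cite{cxw}, sub-Gaussian tails are handled by the Hanson--Wright inequality, and exponential-type tails by martingale projections and Burkholder's inequality. The case of $q$ finite moments is much longer. The process is approximated by $m$-dependent ones at dyadic scales, as in \cite{wuwu}. Each scale is cut into blocks and given its own Nagaev bound, four multiple sums are estimated, and the scales are added up separately in several ranges of the memory parameter.

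We know of no other proof of this last case. The closest statistical work is that of Shu and Nan \cite{shunan}, who estimate covariance and precision matrices under the same three kinds of tails. They allow an unknown mean and measure dependence by the Frobenius and spectral norms of autocorrelation matrices, and we follow them in both respects. Moment bounds for quadratic forms in terms of the Frobenius norm \cite{whittle,buterus} have short proofs. With Markov's inequality, however, they give a power of $p$ times $n^{-1/2}$ under short memory, whereas the rate to be proved is $p^{4/q}n^{2/q-1}+(\log p/n)^{1/2}$. The $U$-statistic inequalities of Gin\'e, Lata{\l}a and Zinn \cite{glz} do retain a Gaussian term, but they rest on Talagrand's inequality for empirical processes.

Our proof follows the plan used by Rudelson and Vershynin \cite{rv} for the Hanson--Wright inequality: remove the diagonal, decouple, and pass to Gaussian vectors. They compare moment generating functions, which may be infinite here. We compare tails instead. The Fuk--Nagaev inequality \cite{fn} for a vector $\vxi$ of innovations can be read as
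\[
\Prob(|\vv^\top\vxi|>x)\le 9\,\Prob(|\vv^\top\vg|>x/2)+C|\vv|_q^q/x^q,
\]
with $\vg$ standard Gaussian. Two conditional applications turn a decoupled quadratic form into a Gaussian one, at the cost of two $q$-th moments of linear forms. Replacing one vector at a time in a decoupled form is a classical device; see \cite{kw}. Our observation is that, applied to this inequality, it makes the whole multiscale analysis unnecessary. We also prove the Fuk--Nagaev inequality, so the only concentration results we quote are the textbook inequalities of Khintchine, Hoeffding and Bernstein for independent sums.

\subsection{Estimator and key assumptions}

The estimator of \cite{cxw}, modeled on \cite{ct,cll}, is any solution $\hat\vth$ of
\begin{equation}\label{eq:est}
\text{minimize}_{\veta\in\mathbb R^p}\ |\veta|_1\quad\text{subject to}\quad|\hat S_n\veta-\hat\vb|_\infty\le\lambda .
\end{equation}
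Here $\hat S_n$ is either $n^{-1}\sum_i(\vx_i-\vmu)(\vx_i-\vmu)^\top$ or $n^{-1}\sum_i(\vx_i-\bar\vx)(\vx_i-\bar\vx)^\top$; the theorems cover both. The vector $\hat\vb$ may depend on the sample and satisfies
\begin{equation}\label{eq:b}
\Prob(|\hat\vb-\vb|_\infty>c_br_b)\le2p^{-C_b}.
\end{equation}
The rows of $A_m$ obey, for some $\beta>1/2$ and all $m\ge0$,
\begin{equation}\label{eq:decay}
\max_{j\le p}|A_{m,j\cdot}|_2\le C_0(1\vee m)^{-\beta}.
\end{equation}
Conditions \eqref{eq:model}, \eqref{eq:b} and \eqref{eq:decay} are in force throughout, and $p\ge2$. With $\|X\|_q=(\E|X|^q)^{1/q}$, the three tail conditions are
\begin{align}
\|\xi_{1,1}\|_q&\le C_\xi q^{1/2}&&\text{for all }q\ge1,\label{eq:sg}\\
\|\xi_{1,1}\|_q&\le C_{\xi,\alpha}q^{\alpha}&&\text{for all }q\ge1,\text{ where }\alpha>1/2,\label{eq:se}\\
\|\xi_{1,1}\|_q&<\infty&&\text{for some }q>4.\label{eq:poly}
\end{align}

\section{Main results}

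We write $|\vv|_w$ for the $\ell^w$ norm and $|\vv|=|\vv|_2$. For a matrix $H$, the symbols $\rho(H)$, $|H|_F$, $|H|_\infty$ and $|H|_{L^1}$ denote the spectral norm, the Frobenius norm, the largest absolute entry and the largest $\ell^1$ norm of a column. Positive constants $C,c$ may change from line to line and never depend on $n$, $p$, $x$ or $\varepsilon$. Put $\beta'=\min(2\beta-1,1/2)$ and
\[
F_n=\begin{cases}n^{1/2},&\beta>3/4,\\ (n\log(en))^{1/2},&\beta=3/4,\\ n^{2-2\beta},&\beta<3/4,\end{cases}
\qquad
R_n=\begin{cases}1,&\beta>1,\\ \log^2(en),&\beta=1,\\ n^{2-2\beta},&\beta<1.\end{cases}
\]
Let $\tau=(n^{-1}\log(en)\log p)^{1/2}$ if $\beta=3/4$, and $\tau=0$ otherwise.

\subsection{Convergence rates}

Let $D(u)=\sum_j(|\theta_j|\wedge u)$. For $0\le r<1$, let $\mathcal G_r(\nu,M_p)$ be the set of $\veta$ with $|\veta|_\infty\le\nu$ and $\sum_j|\eta_j|^r\le M_p$. The common conclusion of the three theorems is that \eqref{eq:est} is feasible and every solution satisfies
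\begin{equation}\label{eq:main}
|\hat\vth-\vth|_w\le\big[2D(2\lambda|\Sigma^{-1}|_{L^1})\big]^{1/w}\big(2\lambda|\Sigma^{-1}|_{L^1}\big)^{1-1/w},\qquad1\le w\le\infty .
\end{equation}
This implies the bound of \cite{cxw}, which has $6D(5\lambda|\Sigma^{-1}|_{L^1})$ inside the brackets.

\begin{thm}[Sub-Gaussian]\label{thm:sg}
Assume \eqref{eq:sg} and set
\[
J=\begin{cases}(\log p/n)^{1/2},&\beta>1,\\ n^{-1}\max(F_n\sqrt{\log p},\,R_n\log p),&3/4\le\beta\le1,\\ n^{1-2\beta}\log p,&\beta<3/4.\end{cases}
\]
For every $C_2>0$ there is $C_1>1$, depending only on $C_2,\beta,C_0,C_\xi$, such that \eqref{eq:main} holds with probability at least $1-2p^{-C_b}-p^{-C_2}$ whenever $\lambda\ge c_br_b+C_1|\vth|_1J$. If $\vth\in\mathcal G_r(\nu,M_p)$ and $\lambda=c_br_b+C_1\nu^{1-r}M_pJ$, then with the same probability
\begin{equation}\label{eq:ball}
|\hat\vth-\vth|_w\le C_3M_p^{1/w}\big[|\Sigma^{-1}|_{L^1}(M_pJ+c_br_b)\big]^{1-r/w},
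\end{equation}
where $C_3$ depends only on $r,\nu,w,C_1$.
\end{thm}

\begin{thm}[Exponential-type]\label{thm:se}
Assume \eqref{eq:se}. For every $C_2>0$ there is $C_1$, depending only on $C_2,\alpha,\beta,C_0,C_{\xi,\alpha}$, such that \eqref{eq:main} holds with probability at least $1-2p^{-C_b}-p^{-C_2}$ whenever
\[
\lambda\ge c_br_b+C_1|\vth|_1\big(n^{-\beta'}(\log p)^{2\alpha+2}+\tau\big).
\]
\end{thm}

\begin{thm}[Polynomial]\label{thm:poly}
Assume \eqref{eq:poly}. For every $C_2>0$ there are $C_1,C_3$, depending only on $C_2,q,\beta,C_0,\|\xi_{1,1}\|_q$, with the following property. Let $\varepsilon>0$ and
\[
\lambda_\varepsilon=c_br_b+|\vth|_1\big(\varepsilon^{-1}p^{4/q}n^{2/q-1}+C_1(\log p/n)^{1/2}\big).
\]
Then \eqref{eq:main} holds with probability at least $1-2p^{-C_b}-C_3(\varepsilon^{q/2}+p^{-C_2})$ in each of the cases
\begin{enumerate}
\item[(i)] $\beta\ge1-1/q$ and $\lambda\ge\lambda_\varepsilon$;
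\item[(ii)] $\beta<1-1/q$ and $\lambda\ge\lambda_\varepsilon+|\vth|_1(\varepsilon^{-1/2}p^{2/q}n^{1-2\beta}+C_1\tau)$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:sg} contains \cite[Theorem II.1]{cxw} and the boundary cases in \cite[Remark 1]{cxw}. For every $\beta\ne3/4$ we have $\tau=0$, and Theorems \ref{thm:se} and \ref{thm:poly} contain \cite[Theorems II.2 and II.3]{cxw}.

\subsection{The boundary case $\beta=3/4$}

The last two theorems are stated in \cite{cxw} without $\tau$ and without excluding $\beta=3/4$. At that value the factor $\sqrt{\log n}$ cannot be avoided.

\begin{prop}\label{prop:boundary}
Let $A_m=(m+1)^{-3/4}\Id_p$, let the innovations be Gaussian, let $\vmu=\mathbf 0$ be known, and let $\hat\vb=\vb=\Sigma\ve_1$. Fix $p$ and let $n\to\infty$ with $\lambda=o((\log n/n)^{1/2})$. Then the probability that \eqref{eq:est} has a solution with $|\hat\vth-\vth|_\infty\le2\lambda|\Sigma^{-1}|_{L^1}$ tends to $0$.
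\end{prop}

Without $\tau$, either theorem would allow $\lambda=O(n^{-1/2})$ here and would make this probability exceed $1/2$, for a large fixed $p$ and a small fixed $\varepsilon$. The contradiction persists if $p\to\infty$ slowly enough. When $p$ is at least a fixed positive power of $n$, the term $\tau$ can be dropped; see Remark \ref{rmk:tau}.

\section{Proofs}

\subsection{Proof of Theorems \ref{thm:sg}--\ref{thm:poly}}

We begin with a deterministic lemma. Its $\ell^\infty$ step is that of \cite{cll,cxw}, and its $\ell^1$ step is a coordinatewise form of the cone argument in \cite{ct}.

\begin{lem}\label{lem:det}
If $\lambda\ge|\hat\vb-\vb|_\infty+|\vth|_1\min(|\hat S_n-\Sigma|_\infty,|\Sigma|_\infty)$, then \eqref{eq:est} is feasible and \eqref{eq:main} holds.
\end{lem}

\begin{proof}
If the minimum is $|\hat S_n-\Sigma|_\infty$, then $\vth$ is feasible, so $|\hat\vth|_1\le|\vth|_1$ and
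\[
|\Sigma\hat\vth-\vb|_\infty\le|\Sigma-\hat S_n|_\infty|\hat\vth|_1+|\hat S_n\hat\vth-\hat\vb|_\infty+|\hat\vb-\vb|_\infty\le2\lambda .
\]
Otherwise $|\vb|_\infty$ and $|\hat\vb|_\infty$ are at most $\lambda$, so $\hat\vth=\mathbf 0$ and the same two conclusions hold. Hence $\vdel=\hat\vth-\vth$ satisfies $|\vdel|_\infty\le u:=2\lambda|\Sigma^{-1}|_{L^1}$, and
\[
|\vdel|_1\le\sum_j\big(|\delta_j|+|\theta_j|-|\hat\theta_j|\big)\le2\sum_j\big(|\theta_j|\wedge|\delta_j|\big)\le2D(u).
\]
Finally, $|\vdel|_w\le|\vdel|_1^{1/w}|\vdel|_\infty^{1-1/w}$.
\end{proof}

Let $V=C_0^2\sum_{m\ge0}(1\vee m)^{-2\beta}$, so that $|\Sigma|_\infty\le V$, and let $\Pi(x)=\Prob(n|\hat S_n-\Sigma|_\infty>x)$. Each theorem assumes $\lambda\ge c_br_b+|\vth|_1x/n$ for an explicit $x$. By \eqref{eq:b} and Lemma \ref{lem:det}, \eqref{eq:main} fails with probability at most $2p^{-C_b}+\Pi(x)$, and at most $2p^{-C_b}$ if $x\ge nV$.

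Lemma \ref{lem:cov} below shows that, for $q\ge4$, $L=q^{3/2}\|\xi_{1,1}\|_q^2$ and $x>CLR_n$,
\begin{equation}\label{eq:cov}
\Pi(x)\le Cp^2\left\{\exp\left[-c\min\left(\frac{x^2}{F_n^2},\frac{x}{R_n}\right)\right]+n\left(\frac{CL}{x}\right)^{q/2}\right\}.
\end{equation}
The constants do not depend on $q$, and under \eqref{eq:sg} one may take $L=0$. Put $x_0=F_n\sqrt{\log p}+R_n\log p$. If $x\ge Kx_0$ with $K\ge1$, the exponential in \eqref{eq:cov} is at most $p^{-cK}$. In the three cases below, $C$ and $c$ do not depend on $C_1$.

\underline{\bf Sub-Gaussian innovations.} Here $x=C_1nJ$, and we take $C_1\ge V\vee3$. If $J\ge1$, then $x\ge nV$ and we are done. If $J<1$, then $x_0\le3nJ$ in each range of $\beta$. So $\Pi(x)\le Cp^{2-cC_1}$, which is at most $p^{-C_2}$ for large $C_1$. The bound \eqref{eq:ball} follows because $|\vth|_1\le\nu^{1-r}M_p$ and $D(u)\le M_pu^{1-r}$ on $\mathcal G_r(\nu,M_p)$.

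\underline{\bf Exponential-type innovations.} Here $x=C_1(n^{1-\beta'}(\log p)^{2\alpha+2}+n\tau)$. Take $q=4\vee\log p$, so that $L\le C(\log p)^{2\alpha+2}$. Both $R_n$ and $n^{2/q}$ are at most $Cn^{1-\beta'}$, and $F_n=n^{1-\beta'}$ unless $\beta=3/4$. Therefore
\[
x\ge cC_1\max(x_0,\,LR_n,\,Ln^{2/q}).
\]
For large $C_1$, \eqref{eq:cov} applies and gives $\Pi(x)\le Cp^2\{p^{-cC_1}+(C/C_1)^{(\log p)/2}\}\le p^{-C_2}$.

\underline{\bf Polynomial moment innovations.} Now $q$ and $L$ are constants, and \eqref{eq:cov} gives
\begin{equation}\label{eq:three}
\Pi(x)\le Cp^2\big\{nx^{-q/2}+e^{-cx/R_n}+e^{-cx^2/F_n^2}\big\}.
\end{equation}
This holds for all $x>0$, since for bounded $x/R_n$ it is trivial once $C$ is large. We bound the three terms in braces.

The first is at most $p^{-2}\varepsilon^{q/2}$, because $x\ge\varepsilon^{-1}p^{4/q}n^{2/q}$.

For the second, in case (i) we have $R_n\le Cn^{2/q}$, so $e^{-cx/R_n}\le C(R_n/x)^{q/2}\le Cnx^{-q/2}$. In case (ii) we have $x\ge\varepsilon^{-1/2}p^{2/q}R_n$, so $e^{-cx/R_n}\le C(R_n/x)^q\le Cp^{-2}\varepsilon^{q/2}$.

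For the third, if $\beta\ge3/4$ then $x\ge C_1F_n\sqrt{\log p}$, and the term is at most $p^{-cC_1^2}$. If $\beta<3/4$, we are in case (ii) with $F_n=R_n$, and the term is again at most $C(R_n/x)^q$.

Altogether $\Pi(x)\le C(\varepsilon^{q/2}+p^{2-cC_1^2})$, and it remains to choose $C_1$ large. \qed

\begin{rmk}\label{rmk:tau}
Suppose that $\beta=3/4$ and $\log(en)\le K\log p$. Then $\tau$ can be omitted, with constants depending also on $K$. In Theorem \ref{thm:se} it is absorbed by the other term. In Theorem \ref{thm:poly} we may assume $\varepsilon\le1$. Then $x/R_n\ge p^{2/q}\ge c\log(en)$, so $x^2/F_n^2\ge cx/R_n$, and the third term of \eqref{eq:three} is bounded like the second.
\end{rmk}

\subsection{Proof of Proposition \ref{prop:boundary}}

Let $\gamma_k$ be the autocovariances of the first coordinate and $\Gamma=(\gamma_{|i-j|})_{i,j\le n}$. Then $\Sigma=\gamma_0\Id_p$, $\vth=\ve_1$, and
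\[
\gamma_k\ge\sum_{m=0}^k(m+1)^{-3/4}(m+k+1)^{-3/4}\ge c(k+1)^{-1/2}.
\]
Thus $|\Gamma|_F^2\ge cn\log n$, while $\rho(\Gamma)\le C\sqrt n$ by \eqref{eq:gamma} below. The variable $n(\hat s_{11}-\gamma_0)$ has the law of $\sum_j\omega_j(g_j^2-1)$, where the $\omega_j$ are the eigenvalues of $\Gamma$ and the $g_j$ are i.i.d.\ $N(0,1)$. Since $\rho(\Gamma)/|\Gamma|_F\to0$, Lyapunov's central limit theorem shows that $n(\hat s_{11}-\gamma_0)/|\Gamma|_F$ converges in law to $N(0,2)$.

On the event in the proposition, feasibility of $\hat\vth$ gives
\[
|\hat s_{11}-\gamma_0|\le|\hat S_n\vth-\vb|_\infty\le\lambda+p|\hat S_n|_\infty\cdot2\lambda/\gamma_0 .
\]
As $\E|\hat S_n|_\infty\le\E\tr\hat S_n=p\gamma_0$, the right side is $o_\Prob(|\Gamma|_F/n)$. The normal limit has no atom at $0$, so the probability of the event tends to $0$. \qed

\section{Technical lemmas}

It remains to prove \eqref{eq:cov}. Let $\vxi=(\xi_j)$ be a finite vector of independent copies of $\xi_{1,1}$, let $\vg$ be standard Gaussian, and let $\vv\ne\mathbf 0$ be deterministic. Symmetrization, Khintchine's inequality with constant $\sqrt q$, and the triangle inequality in $L^{q/2}$ give, for $q\ge2$,
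\begin{equation}\label{eq:khin}
\|\vv^\top\vxi\|_q\le2\sqrt q\,\Big\|\sum_jv_j^2\xi_j^2\Big\|_{q/2}^{1/2}\le2\sqrt q\,\|\xi_1\|_q|\vv|.
\end{equation}
Also $\|\vv^\top\vg\|_q\le\sqrt q\,|\vv|$. Under \eqref{eq:sg}, the inequalities of Hoeffding and Bernstein \cite[Theorems 2.6.3 and 2.8.2]{vershynin} state that, for $x>0$ and some $c$ depending only on $C_\xi$,
\begin{equation}\label{eq:hb}
\Prob(|\vv^\top\vxi|>x)\le2e^{-cx^2/|\vv|^2},\qquad
\Prob\Big(\Big|\sum_jv_j(\xi_j^2-1)\Big|>x\Big)\le2e^{-c\min(x^2/|\vv|^2,\;x/|\vv|_\infty)}.
\end{equation}

The first lemma and its truncation proof go back to Fuk and Nagaev \cite{fn}. Sharper constants are in \cite{rio}.

\begin{lem}[Independent sums]\label{lem:fn}
Let $X_j$ be finitely many independent centered variables. Let $s\ge2$, $\sigma^2=\sum_j\E X_j^2>0$ and $\Lambda^s=\sum_j\E|X_j|^s$. Then for $x>0$
\[
\Prob\Big(\Big|\sum_jX_j\Big|>x\Big)\le6e^{-x^2/(4\sigma^2)}+8(3s\Lambda/x)^s .
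\]
\end{lem}

\begin{proof}
Put $y=x/(3s)$ and $\zeta=(\Lambda/y)^s$. We may assume $\zeta<1$. Let
\[
h=\min\{x^2/(4\sigma^2),\,\log(1/\zeta)\},\qquad t=2h/x .
\]
Then $t^2\sigma^2\le h$ and $(s+1)ty\le h$. For $z\le ty$ we have $e^z\le1+z+z^2+e^{ty}|z|^s$, as one sees by treating $z\le1$ and $z>1$ separately. Apply this to $z=t(X_j\wedge y)$, which has nonpositive mean and satisfies $|z|\le t|X_j|$. We get
\[
\log\E e^{t\sum_j(X_j\wedge y)}\le t^2\sigma^2+\zeta e^{ty}(ty)^s\le h+\zeta e^{(s+1)ty}\le h+1 .
\]
Since $\Prob(\max_jX_j>y)\le\zeta$, Markov's inequality gives $\Prob(\sum_jX_j>x)\le\zeta+e^{1-h}$. Now use $e^{-h}\le e^{-x^2/(4\sigma^2)}+\zeta$, and repeat the argument for $-X_j$.
\end{proof}

\begin{lem}[Quadratic forms]\label{lem:quad}
Let $H\ne0$ be a finite symmetric positive semidefinite matrix and $\varphi(x)=\min\{x^2/|H|_F^2,\,x/\rho(H)\}$. Let $q\ge4$ and $L=q^{3/2}\|\xi_1\|_q^2<\infty$. Then for $x>CL\rho(H)$
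\begin{equation}\label{eq:quad}
\Prob(|\vxi^\top H\vxi-\tr H|>x)\le Ce^{-c\varphi(x)}+(CL/x)^{q/2}\sum_jH_{jj}^{q/2},
\end{equation}
where $C,c$ depend only on an upper bound for $\|\xi_1\|_4$. Under \eqref{eq:sg} the same holds with $L=0$ and constants depending only on $C_\xi$.
\end{lem}

\begin{proof}
\emph{Step 1: the decoupled form.} For $z\ge0$, the inequality $(z+u)^2/2\le z^2+u^2$ gives
\[
\Prob(|g_1|>z)=\sqrt{2/\pi}\int_0^\infty e^{-(z+u)^2/2}\,du\ge e^{-z^2}/\sqrt2 .
\]
Hence Lemma \ref{lem:fn} yields, for all $\vv$ and $x>0$,
\begin{equation}\label{eq:compare}
\Prob(|\vv^\top\vxi|>x)\le9\,\Prob(|\vv^\top\vg|>\kappa x)+(B|\vv|_q/x)^q,
\end{equation}
with $\kappa=1/2$ and $B=6q\|\xi_1\|_q$. Under \eqref{eq:sg}, the first bound in \eqref{eq:hb} gives \eqref{eq:compare} with $B=0$ and $\kappa$ depending only on $C_\xi$.

Let $\vxi',\vg'$ be copies of $\vxi,\vg$, with all four vectors independent. Apply \eqref{eq:compare} first given $\vxi'$, with $\vv=H\vxi'$, and then given $\vg$, with $\vv=H\vg$:
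\begin{align*}
\Prob(|\vxi^\top H\vxi'|>x)&\le9\,\Prob(|\vg^\top H\vxi'|>\kappa x)+(B/x)^q\,\E|H\vxi'|_q^q,\\
\Prob(|\vg^\top H\vxi'|>\kappa x)&\le9\,\Prob(|\vg^\top H\vg'|>\kappa^2x)+(B/(\kappa x))^q\,\E|H\vg|_q^q .
\end{align*}
By \eqref{eq:khin} and its Gaussian analogue, both expectations are at most $(2\sqrt q\|\xi_1\|_q)^q\sum_j|H_{j\cdot}|^q$. If the $\omega_j$ are the eigenvalues of $H$ and $|t|\le1/(2\rho(H))$, then
\[
\E e^{t\vg^\top H\vg'}=\E e^{t^2|H\vg'|^2/2}=\prod_j(1-t^2\omega_j^2)^{-1/2}\le e^{t^2|H|_F^2}.
\]
Taking $t=\pm\varphi(x)/(2x)$ gives $\Prob(|\vg^\top H\vg'|>x)\le2e^{-\varphi(x)/4}$. Thus, for all $x>0$,
\begin{equation}\label{eq:bilinear}
\Prob(|\vxi^\top H\vxi'|>x)\le Ce^{-c\varphi(x)}+(CL/x)^q\sum_j|H_{j\cdot}|^q .
\end{equation}

\emph{Step 2: the off-diagonal part.} We use the standard decoupling argument \cite[Section 6.1]{vershynin}. Let $W=\sum_{j\ne k}H_{jk}\xi_j\xi_k$. Then $W/4$ is the average, over all index sets $I$, of $\sum_{j\in I,k\notin I}H_{jk}\xi_j\xi_k$. Each such sum has the law of the conditional expectation of $\vxi^\top H\vxi'$ given $(\xi_j)_{j\in I}$ and $(\xi'_k)_{k\notin I}$. By Markov's inequality and two uses of Jensen's inequality,
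\[
\Prob(|W|>8x)\le\frac{\E(|W|/4-x)_+}{x}\le\frac{\E(|\vxi^\top H\vxi'|-x)_+}{x}=\int_1^\infty\Prob(|\vxi^\top H\vxi'|>ux)\,du .
\]
We may assume $\varphi(x)\ge1$, since otherwise the bound we seek is trivial. As $\varphi(ux)\ge u\varphi(x)$ for $u\ge1$, integration shows that \eqref{eq:bilinear} also holds for $W$, with new constants. Because $H$ is positive semidefinite, $|H_{j\cdot}|^2=(H^2)_{jj}\le\rho(H)H_{jj}$. So for $x>CL\rho(H)$
\[
(CL/x)^q\sum_j|H_{j\cdot}|^q\le(CL/x)^{q/2}\sum_jH_{jj}^{q/2},
\]
and $W$ obeys the bound \eqref{eq:quad}.

\emph{Step 3: the diagonal part.} What remains is $\sum_jH_{jj}(\xi_j^2-1)$. It obeys \eqref{eq:quad} by Lemma \ref{lem:fn} with $s=q/2$, since $\sigma^2\le\|\xi_1\|_4^4|H|_F^2$ and $\|\xi_1^2-1\|_{q/2}\le2\|\xi_1\|_q^2$. Under \eqref{eq:sg}, use the second bound in \eqref{eq:hb} instead, with $\max_jH_{jj}\le\rho(H)$. Adding the bounds for the two parts at $x/2$ completes the proof.
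\end{proof}

\begin{lem}[Sample covariances]\label{lem:cov}
Let $q\ge4$ and $L=q^{3/2}\|\xi_{1,1}\|_q^2<\infty$. For either version of $\hat S_n$, \eqref{eq:cov} holds for $x>CLR_n$, with $C,c$ depending only on $\beta$, $C_0$ and an upper bound for $\|\xi_{1,1}\|_4$. Under \eqref{eq:sg} it holds with $L=0$ and constants depending only on $\beta,C_0,C_\xi$.
\end{lem}

\begin{proof}
The $(j,k)$ entry of a symmetric matrix $\Delta$ equals $\vv_+^\top\Delta\vv_+-\vv_-^\top\Delta\vv_-$, where $\vv_\pm=(\ve_j\pm\ve_k)/2$. By a union bound over at most $2p^2$ vectors, it suffices to bound $\Prob(n|\vv^\top(\hat S_n-\Sigma)\vv|>x/2)$ for a fixed $\vv$ with $|\vv|_1\le1$.

Put $\va_m=\vv^\top A_m$ and $Y_i=\vv^\top(\vx_i-\vmu)=\sum_m\va_m\vxi_{i-m}$. Let $\Gamma=(\gamma_{|i-j|})$ be the covariance matrix of $(Y_1,\dots,Y_n)$. Write $d_m=(m+1)^{-\beta}$ and $T_k=\sum_{m\le k}d_m\ge(k+1)d_k$. By \eqref{eq:decay}, $|\va_m|\le Cd_m$, so
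\[
|\gamma_k|\le C\sum_{m\ge0}d_md_{m+k}\le Cd_kT_k+C\sum_{m>k}d_m^2\le Cd_kT_k .
\]
Here $T_k$ is $O(1)$, $O(\log(k+2))$ or $O((k+1)^{1-\beta})$ according as $\beta>1$, $\beta=1$ or $\beta<1$. Hence
\begin{equation}\label{eq:gamma}
\rho(\Gamma)\le2\sum_{k<n}|\gamma_k|\le CT_{n-1}^2\le CR_n,\qquad|\Gamma|_F^2\le2n\sum_{k<n}\gamma_k^2\le CF_n^2 .
\end{equation}

List the innovations in one sequence $\vxi$ and write $(Y_1,\dots,Y_n)^\top=\Phi\vxi$, so that $\Phi\Phi^\top=\Gamma$. A column of $\Phi$ contains at most one coordinate of each $\va_m$, so its squared norm is at most $\sum_m|\va_m|^2=\gamma_0\le V$. Let $P$ be $\Id_n$ or the orthogonal projection $\Id_n-\vone\vone^\top/n$, according to the version of $\hat S_n$. Then
\[
n\vv^\top\hat S_n\vv=|P\Phi\vxi|^2=\vxi^\top H\vxi,\qquad H=\Phi^\top P\Phi .
\]
The nonzero eigenvalues of $H$ are those of $P\Gamma P$. Therefore
\[
\rho(H)\le CR_n,\qquad|H|_F\le CF_n,\qquad H_{jj}\le V,\qquad\sum_jH_{jj}^{q/2}\le V^{q/2-1}\tr\Gamma\le nV^{q/2}.
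\]
These four bounds also hold for finite principal submatrices of $H$. The centered quadratic forms of the leading submatrices converge in probability to $\vxi^\top H\vxi-\tr H$, because the series $\Phi\vxi$ converges in $L^2$. So Lemma \ref{lem:quad} gives, for $x>CLR_n$,
\[
\Prob(|\vxi^\top H\vxi-\tr H|>x/4)\le C\exp\big[-c\min(x^2/F_n^2,\,x/R_n)\big]+n(CL/x)^{q/2}.
\]
Finally, the bias satisfies $|n\vv^\top\Sigma\vv-\tr H|=\tr((\Id_n-P)\Gamma)\le\rho(\Gamma)$. If $\rho(\Gamma)\le x/4$, the lemma follows. Otherwise $x\le CR_n$, and \eqref{eq:cov} is trivial once its constant $C$ is large.
\end{proof}

\end{document}
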